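\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

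\begin{document}

\title[Hard Lefschetz for plane complete intersections]{Nested Hilbert schemes and a hard Lefschetz theorem\\ for plane complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two-step nested Hilbert schemes of a smooth surface are smooth and small over the locus of local complete intersections. We deduce a hard Lefschetz theorem for the Hilbert schemes of any finite plane complete intersection, in any characteristic: in each degree, their Betti numbers are a symmetric and unimodal function of the length. We give applications to the Jacquet--Rallis lattice spaces, to non-reduced plane curves, and to partitions in a rectangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Y}, Yun expressed the Jacquet--Rallis orbital integrals over a local function field through the cohomology of certain projective schemes of lattices. On the general linear side, these are the Hilbert schemes
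\[
   Z^{[0]},\ Z^{[1]},\ \dotsc,\ Z^{[n]}
\]
of a finite scheme $Z$ of length $n$ which is cut out locally by two equations in a smooth surface. They are usually singular and reducible, and there is no general formula for their Betti numbers. Duality identifies $Z^{[m]}$ with $Z^{[n-m]}$. The problem we consider is how the cohomology groups of $Z^{[m]}$ and $Z^{[m+1]}$ compare.

Special cases suggest that they should grow towards the middle. When $Z$ is reduced, $Z^{[m]}$ consists of $\binom nm$ geometric points. When $Z$ is defined by $x^a=y^b=0$, the Euler characteristic of $Z^{[m]}$ is the number of partitions of $m$ in an $a\times b$ rectangle, and the unimodality of these numbers is Sylvester's theorem \cite{Sy}, cf.\ also \cite{St,Pro,O}. When the second equation is dropped, one obtains the Hilbert schemes of a plane curve. Their cohomology groups for varying $m$ were related by Maulik--Yun \cite{MY}, Migliorini--Shende \cite{MS} and Rennemo \cite{R} for integral curves, and by Kivinen \cite{Ki} for reduced curves. In the presence of a torus action, operators on equivariant homology which change $m$ are provided by the generalized affine Springer theory of \cite{HKW,GK}.

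Here we solve the problem for every plane complete intersection and in every cohomological degree. No hypothesis is made on the characteristic, on the two curves, or on the symmetries of $Z$. We know of no earlier result in this generality, and we have not found the statement recorded as a conjecture.

\smallskip
To state the results, let $k$ be a field and let $S$ be a smooth, quasi-projective, geometrically connected surface over $k$. For a $k$-scheme $X$ we set $H^i(X):=H^i(X_{\ov k},\Ql)$, where $\ell$ is invertible in $k$, and $b_i(X):=\dim H^i(X)$. We write $E,H,F$ for the standard basis of $\sltwo$.

\begin{theorem}[Hard Lefschetz]\label{main}
Let $Z\subset S$ be a finite local complete intersection of length $n$. For every $i$, there is an action of $\sltwo$ on
\[
   \bigoplus_{m=0}^n H^i\bigl(Z^{[m]}\bigr)
\]
which commutes with $\Aut(\ov k/k)$, and for which $H$ acts on the $m$th summand by $2m-n$. In particular, for $m<n/2$ the map
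\[
   E\colon H^i\bigl(Z^{[m]}\bigr)\longrightarrow H^i\bigl(Z^{[m+1]}\bigr)
\]
is a split injection of Galois modules, and $E^{n-2m}\colon H^i(Z^{[m]})\to H^i(Z^{[n-m]})$ is an isomorphism. Hence the sequence $m\mapsto b_i(Z^{[m]})$ is symmetric and unimodal.
\end{theorem}

Note that $E$ changes the scheme and preserves the cohomological degree. The hypotheses cannot be omitted. The conclusion fails for every other finite subscheme of $S$, and it fails for a Gorenstein scheme of length $10$ which is not planar. Over a finite field, moreover, the numbers $\#Z^{[m]}(k)$ need not be unimodal. We give these examples in \S\ref{s:examples}.

The theorem has the following consequences. In part (i) we use Yun's notation $\CM^{\mathrm{loc}}_m$, which is recalled in \S\ref{s:cors}.

\begin{corollary}\label{cors}\hfill
\begin{enumerate}
\item[(i)] Let $\CM_0^{\mathrm{loc}},\dotsc,\CM_n^{\mathrm{loc}}$ be the Jacquet--Rallis lattice spaces attached to a given set of invariants. Then $H^i(\CM_m^{\mathrm{loc}})$ is a direct summand of the Galois module $H^i(\CM_{m+1}^{\mathrm{loc}})$ for all $i$ and all $m<n/2$.
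\item[(ii)] Let $f\in k[[x,y]]$ be any nonzero non-unit, possibly with multiple factors, and let $C^{[m]}$ be the punctual Hilbert scheme of length $m$ of the germ $f=0$. Then $H^i(C^{[m]})$ is a direct summand of the Galois module $H^i(C^{[m+1]})$ for all $i$ and $m$.
\end{enumerate}
\end{corollary}

In the monomial case our method gives more than Sylvester's theorem. Let
\[
   B:=\{0,\dotsc,a-1\}\times\{0,\dotsc,b-1\},
\]
and let $\lambda\subset B$ be a Young diagram, i.e.\ a subset which is closed under decreasing either coordinate. For $s=(i,j)\in\lambda$, the \emph{arm} $\alpha(s)$ is the number of $i'>i$ with $(i',j)\in\lambda$, and the \emph{leg} $\beta(s)$ is the number of $j'>j$ with $(i,j')\in\lambda$. For an irrational number $\theta>0$, let
\[
   h_\theta(\lambda):=\#\bigl\{\,s\in\lambda \bigm| \alpha(s)<(\beta(s)+1)\theta\ \text{ and }\ \beta(s)\theta<\alpha(s)+1\,\bigr\}
\]
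be the statistic studied by Loehr--Warrington \cite{LW}, and define
\begin{equation}\label{delta}
   \delta_\theta(\lambda):=|\lambda|-h_\theta(\lambda)
   -\#\{(i,j)\in\lambda\mid i+j\theta>a\}
   -\#\{(i,j)\in\lambda\mid i+j\theta>b\theta\}.
\end{equation}

\begin{theorem}\label{partitions}
Fix $\theta$ and an integer $d$, and let $p(m)$ be the number of Young diagrams $\lambda\subset B$ with $|\lambda|=m$ and $\delta_\theta(\lambda)=d$. Then $p(m)=p(ab-m)$ for all $m$, and $p(m)\le p(m+1)$ for $m<ab/2$.
\end{theorem}

Thus every slope $\theta$ decomposes the Gaussian polynomial into symmetric unimodal pieces with a common center. A decomposition with this property, defined by different statistics, is the basis of O'Hara's proof of Sylvester's theorem \cite{O}.

\smallskip
Both theorems come from one geometric statement. Let $U\subset S^{[n]}$ be the open locus of local complete intersections in the Hilbert scheme of $S$, and let
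\[
   X_m:=\bigl\{\,(W,Z)\in S^{[m]}\times U \bigm| W\subset Z\,\bigr\}.
\]

\begin{theorem}\label{small}
For $0\le m\le n$, the scheme $X_m$ is smooth of pure dimension $2n$, and the projection $\pi_m\colon X_m\to U$ is small.
\end{theorem}

Over the locus of reduced schemes, $\sltwo$ acts on functions on the subsets of an $n$-element set. Smallness extends this action to the complex $\bigoplus_m R\pi_{m*}\Ql$ on all of $U$. Its stalks give Theorem \ref{main}, and its compactly supported cohomology on a Bia\l ynicki-Birula cell gives Theorem \ref{partitions}.

Extending a symmetry along a small map is Lusztig's method in Springer theory \cite{L}. The closest precedent for Theorem \ref{small} is in \cite{Y}, where Yun proves smallness for a global analog of the lattice spaces, over integral spectral curves of bounded Serre invariant and in characteristic larger than the rank. He uses it to compare the general linear and unitary sides. We instead deform $Z$ inside the surface, so that no global curve is needed and the estimate reduces to the dimension of the punctual Hilbert scheme. The lifting of complete intersections which gives smoothness is a standard device in liaison theory, cf.\ \cite{Kl}.

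\smallskip
The paper has three parts. Part 1 collects the known results that we use. In Part 2 we prove Theorem \ref{small}. In Part 3 we deduce the other statements above and give the counterexamples.

\subsection*{Notation}
For a quasi-projective scheme $X$, we denote by $X^{[m]}$ the Hilbert scheme of finite subschemes of length $m$; thus $X^{[0]}$ is a point. The ideal of a closed subscheme $W\subset S$ is $I_W$, and $W\cup W'$ is the subscheme with ideal $I_W\cap I_{W'}$. We abbreviate ``local complete intersection'' to \emph{lci}. The maximal ideal of a local ring is denoted by $\fkm$. Since Theorem \ref{small} may be checked over $\ov k$, \emph{we assume in Parts 1 and 2 that $k$ is algebraically closed}.

\part{Setup and background}

\section{Hilbert schemes: setup and definitions}

For $s\in S(k)$, let $S^{[m]}_s\subset S^{[m]}$ be the closed locus of subschemes supported at $s$. We need two facts about Hilbert schemes of surfaces.

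\begin{theorem}\label{facts}\hfill
\begin{enumerate}
\item[(i)] \textup{(Fogarty \cite{F})} The scheme $S^{[m]}$ is smooth and irreducible of dimension $2m$.
\item[(ii)] \textup{(Brian\c con \cite{B}; Premet \cite{Pre} in arbitrary characteristic)} For $m\ge1$, the locus $S_s^{[m]}$ is irreducible of dimension $m-1$.\qed
\end{enumerate}
\end{theorem}

A finite subscheme of $S$ is lci if and only if its ideal is generated by two elements at each of its points, and these elements then form a regular sequence. By Nakayama's lemma this is an open condition in finite flat families. Fix $n\geq 1$, and let
\[
   U^\circ\subset U\subset S^{[n]}
\]
be the open loci of reduced subschemes and of lci subschemes, respectively. By Theorem \ref{facts}(i),
\begin{equation}\label{boundary}
   \dim(U\smallsetminus U^\circ)<2n.
\end{equation}

\begin{definition}
For $0\le m\le n$, the scheme $X_m$ is the Hilbert scheme of length $m$ of the universal family over $U$. Its points with values in a scheme $T$ are the pairs $(W,Z)\in S^{[m]}(T)\times U(T)$ with $W\subset Z$. We denote the two projections by
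\[
   \rho_m\colon X_m\longrightarrow S^{[m]}
   \quad\text{and}\quad
   \pi_m\colon X_m\longrightarrow U.
\]
\end{definition}

The morphism $\pi_m$ is projective, and its fiber over $Z$ is $Z^{[m]}$. Over $U^\circ$ the universal family is finite \'etale. Hence so is $\pi_m$, with fiber the set of $m$-element subsets of $Z$.

\section{Review of small morphisms}\label{s:review}

Let $\pi\colon X\to Y$ be a proper morphism of $k$-schemes of finite type, where $X$ is smooth of pure dimension $d$ and $Y$ is irreducible of dimension $d$. Let $j\colon Y^\circ\to Y$ be a dense open subscheme over which $\pi$ is finite \'etale. Then $\pi$ is \emph{small} if
\begin{equation}\label{smallcond}
   \dim\bigl((X\times_Y X)|_{Y\smallsetminus Y^\circ}\bigr)<d.
\end{equation}
In this case, for every $e\geq 1$, the locus of fibers of dimension $\ge e$ has codimension $>2e$ in $Y$.

\begin{proposition}[Goresky--MacPherson {\cite[\S6.2]{GM}}]\label{GM}
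If $\pi$ is small, then
\[
   R\pi_*\Ql[d]=j_{!*}\bigl(L[d]\bigr),\qquad L:=j^*\pi_*\Ql.
\]
\end{proposition}

\begin{proof}
Stratify $Y\smallsetminus Y^\circ$ so that the fibers of $\pi$ have constant dimension $e$ over each stratum $T$. Then $\dim T+2e<d$ by \eqref{smallcond}. Hence the stalks of $R\pi_*\Ql[d]$ along $T$ lie in degrees $\le 2e-d<-\dim T$. The same holds for the Verdier dual, which is a Tate twist of the same complex because $X$ is smooth and $\pi$ is proper. These conditions characterize the intermediate extension, cf.\ \cite[Prop.~2.1.9, \S2.2]{BBD}.
\end{proof}

We also recall that $j_{!*}$ is an additive functor, and that a morphism between intermediate extensions is determined by its restriction to $Y^\circ$. The latter holds because an intermediate extension has no nonzero perverse subsheaf supported on $Y\smallsetminus Y^\circ$, cf.\ \cite[Cor.~1.4.25]{BBD}.

\part{Some smooth nested Hilbert schemes}

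\section{Smoothness}

\begin{proposition}\label{smooth}
The morphism $\rho_m\colon X_m\to S^{[m]}$ is smooth of relative dimension $2(n-m)$. In particular, $X_m$ is smooth of pure dimension $2n$. At a $k$-point $(W,Z)$ there is a natural exact sequence
\begin{equation}\label{tangent}
   0\longrightarrow\Hom(I_Z/I_Z^2,\,I_W/I_Z)\longrightarrow T_{(W,Z)}X_m\longrightarrow\Hom(I_W,\CO_W)\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
We verify the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of Artin local $k$-algebras with residue field $k$. Let $(W,Z)\in X_m(A)$, and let $W'\in S^{[m]}(A')$ be a lift of $W$. We have to find a flat lift $Z'$ of $Z$ which contains $W'$.

This can be done separately at each point $s$ of the support of $Z$. Put $R:=\CO_{S,s}$. Let $I\subset J\subset R\otimes A$ and $J'\subset R\otimes A'$ be the ideals of $Z$, $W$ and $W'$; the last two may be unit ideals. Since $Z$ is flat over $A$, the module $I\otimes_Ak$ is the ideal of the special fiber of $Z$ in $R$, and is therefore generated by a regular sequence $f_0,g_0$. By Nakayama's lemma, $I=(f,g)$ for lifts $f,g$ of these elements. The map $J'\to J$ is surjective, so $f$ and $g$ lift to elements $f',g'\in J'$. The ring
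\[
   (R\otimes A')/(f',g')
\]
has finite length. It is flat over $A'$ because $f_0,g_0$ is a regular sequence \cite[Cor.\ to Th.~22.5]{M}. Its spectrum is the required lift at $s$. Thus $\rho_m$ is smooth.

Now let $(W,Z)$ be a $k$-point. A first order deformation of $Z$ is given by a homomorphism $I_Z/I_Z^2\to\CO_Z$. It contains the constant deformation of $W$ if and only if this homomorphism has values in $I_W/I_Z$. This identifies the kernel of the differential of $\rho_m$ and proves \eqref{tangent}. Since $I_Z/I_Z^2$ is a free $\CO_Z$-module of rank $2$, the kernel has dimension $2\dim_k(I_W/I_Z)=2(n-m)$. The assertion on $X_m$ follows from Theorem \ref{facts}(i).
\end{proof}

\begin{remark}
The subscheme $W$ is arbitrary here; only $Z$ has to be lci. We will apply the proposition below with $W$ replaced by a union of two subschemes.
\end{remark}

\section{Smallness}

\begin{lemma}\label{pairs}
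Let $D_r\subset S^{[m]}\times S^{[m]}$ be the constructible set of pairs $(W,W')$ such that $W\cup W'$ is non-reduced of length $r$. Then $\dim D_r<2r$.
\end{lemma}

\begin{proof}
We first work at a single point $s\in S(k)$. Let $a,a'\geq0$ and $c\ge1$, and let
\[
   D_s(a,a',c)\subset S_s^{[a]}\times S_s^{[a']}
\]
be the locus of pairs whose union has length $c$. If it is nonempty, then $a,a'\le c$. We claim that
\begin{equation}\label{local}
   2+\dim D_s(a,a',c)\le 2c,\quad\text{with strict inequality if } c\geq2.
\end{equation}
Suppose that $aa'=0$ or that $a=a'=c$. Then one of the two subschemes is empty, or the two are equal. So $D_s(a,a',c)$ is a copy of $S_s^{[c]}$, and the left-hand side of \eqref{local} is $c+1$ by Theorem \ref{facts}(ii). In all other cases, $a,a'\ge1$ and $a+a'\le2c-1$. The same theorem then gives
\[
   2+\dim D_s(a,a',c)\le2+(a-1)+(a'-1)\le2c-1 .
\]
This proves the claim.

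Given $(W,W')\in D_r$, number the points $s_1,\dotsc,s_t$ of $W\cup W'$, and let $a_i,a_i',c_i$ be the lengths of $W$, $W'$, $W\cup W'$ at $s_i$. Then $\sum c_i=r$, and $c_i\geq2$ for at least one $i$. Only finitely many such numerical data occur. For fixed data, the tuples $(s_1,\dotsc,s_t,W,W')$ form a constructible set. Its fiber over a point $(s_i)\in S^t$ with distinct coordinates is the image of $\prod_iD_{s_i}(a_i,a_i',c_i)$ under disjoint union, and its other fibers are empty. By \eqref{local}, this set has dimension $<\sum_i2c_i=2r$. The images of these sets cover $D_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Proposition \ref{smooth}, it remains to verify \eqref{smallcond}. In other words, we have to show that the triples $(W,W',Z)$ in $X_m\times_UX_m$ with $Z$ non-reduced form a set of dimension $<2n$. We divide them into two classes.

First consider the triples for which $W\cup W'$ is reduced. A given $Z$ has only finitely many reduced subschemes. Hence these triples map to $U\smallsetminus U^\circ$ with finite fibers, and \eqref{boundary} gives the bound.

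Next consider the triples with $(W,W')\in D_r$; necessarily $r\le n$. A subscheme contains both $W$ and $W'$ if and only if it contains $W\cup W'$. So for fixed $(W,W')$, the possible $Z$ are the points of the fiber of
\[
   \rho_r\colon X_r\longrightarrow S^{[r]}
\]
over $W\cup W'$. By Proposition \ref{smooth}, this fiber is empty or of dimension $2(n-r)$. By Lemma \ref{pairs}, these triples therefore form a set of dimension at most
\[
   \dim D_r+2(n-r)<2n. \qedhere
\]
\end{proof}

\part{Results}

\section{On the hard Lefschetz theorem}

In this section $k$ is again arbitrary. The schemes $U^\circ$, $U$ and $X_m$ are defined over $k$, and sheaves are taken on their base changes to $\ov k$.

\subsection{Proof of Theorem \ref{main}}
We prove a statement in families. Let $K_m:=R\pi_{m*}\Ql$ for $0\le m\le n$, and $K_m:=0$ otherwise.

\begin{theorem}\label{sheaf}
There are morphisms $E\colon K_m\to K_{m+1}$ and $F\colon K_m\to K_{m-1}$ in $D^b_c(U_{\ov k},\Ql)$, compatible with $\Aut(\ov k/k)$, such that
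\begin{equation}\label{relation}
   EF-FE=(2m-n)\,\mathrm{id}\quad\text{on } K_m .
\end{equation}
\end{theorem}

\begin{proof}
Let $j\colon U^\circ\to U$ be the inclusion and $L_m:=j^*K_m$. This is a local system whose stalk at a geometric point $Z$ consists of the functions $\phi$ on the set of $m$-element subsets of $Z$. The formulas
\[
   (E\phi)(T):=\sum_{s\in T}\phi(T\smallsetminus\{s\}),
   \qquad
   (F\phi)(T):=\sum_{s\in Z\smallsetminus T}\phi(T\cup\{s\})
\]
commute with all permutations of $Z$. Hence they define morphisms $L_m\to L_{m\pm1}$ which are compatible with $\Aut(\ov k/k)$. For $\#T=m$, put
\[
   \Sigma:=\sum_{s\in T,\ s'\notin T}\phi\bigl((T\smallsetminus\{s\})\cup\{s'\}\bigr).
\]
Then $(EF\phi)(T)=m\phi(T)+\Sigma$ and $(FE\phi)(T)=(n-m)\phi(T)+\Sigma$. So \eqref{relation} holds on $U^\circ$.

By Theorem \ref{small} and Proposition \ref{GM}, we have $K_m[2n]=j_{!*}(L_m[2n])$. Applying the functor $j_{!*}$ extends $E$, $F$ and the relation \eqref{relation} to $U$. Each extended morphism agrees on $U^\circ$ with its conjugates under $\Aut(\ov k/k)$. It is therefore equal to them, by the uniqueness recalled in \S\ref{s:review}.
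\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By proper base change, $H^i(Z^{[m]})$ is the stalk of the $i$th cohomology sheaf of $K_m$ at $Z\in U(k)$. Let $H$ act on it by $2m-n$. Then $[H,E]=2E$ and $[H,F]=-2F$, and $[E,F]=H$ by \eqref{relation}. This is the desired action. In a finite-dimensional representation of $\sltwo$ in characteristic zero, for $w<0$ the operator $FE$ is invertible on the space of weight $w$, and $E^{-w}$ maps this space isomorphically onto the space of weight $-w$. Taking $w=2m-n$ gives the remaining assertions, with $(FE)^{-1}F$ as an equivariant left inverse of $E$.
\end{proof}

\begin{remark}[Primitive cohomology]
For $r\le n/2$ let $P_r\subset L_r$ be the kernel of $F$. It is the local system attached to the irreducible representation of the symmetric group with partition $(n-r,r)$. For $m\le n/2$ we have $L_m=\bigoplus_{r\le m}E^{m-r}P_r$, and hence
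\[
   H^i\bigl(Z^{[m]}\bigr)\cong\bigoplus_{r\le m}\mathcal H^{i-2n}\bigl(j_{!*}(P_r[2n])\bigr)_Z .
\]
Thus the differences $b_i(Z^{[m]})-b_i(Z^{[m-1]})$ are the dimensions of the stalks of an intersection complex on the Hilbert scheme of $S$.
\end{remark}

\subsection{Proof of Corollary \ref{cors}}\label{s:cors}
(i) Let $O:=k[[\varpi]]$. To an integral, strongly regular semisimple set of invariants, Yun attaches in \cite[\S2]{Y} an $O$-algebra of the form $R\cong O[t]/(P)$, with $P$ monic, and an injective $R$-linear map $R\to R^\vee:=\Hom_O(R,O)$. Let $n$ be the length of the cokernel over $O$. The space $\CM_m^{\mathrm{loc}}$ parametrizes the $R$-modules
\[
   R\subset\Lambda\subset R^\vee
\]
such that $R^\vee/\Lambda$ has length $m$ over $O$.

Since $R$ is generated by one element over $O$, the $R$-module $R^\vee$ is free of rank one. Hence $R^\vee/R\cong O[t]/(P,g)$ for some $g$. This ring is killed by a power of $\varpi$, so its spectrum $Z$ is a finite subscheme of $\Spec k[\varpi,t]$. It is lci, as one sees on completed local rings. The modules $\Lambda$ correspond to the ideals of $\CO_Z$ of colength $m$. Thus $\CM_m^{\mathrm{loc}}=Z^{[m]}$, and Theorem \ref{main} applies.

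\smallskip
(ii) Fix $m$. By prime avoidance there is $g\in\fkm^{2m+1}$ which is prime to $f$. Then
\[
   Z:=\Spec k[[x,y]]/(f,g)
\]
is a finite lci subscheme of $\BA^2$. Its length $n$ is at least that of $k[[x,y]]/\bigl((f)+\fkm^{2m+1}\bigr)$, which is at least $2m+1$. Every ideal of colength $\le m+1$ in $\ov k[[x,y]]$ contains $\fkm^{m+1}$, and hence contains $g$. Therefore, for $r=m$ and $r=m+1$, the closed subschemes $Z^{[r]}$ and $C^{[r]}$ of $(\BA^2)^{[r]}$ have the same geometric points, and so the same cohomology. Since $m<n/2$, Theorem \ref{main} applies again.\qed

\section{On partitions in a rectangle}

Let $k=\BC$, $S=\BA^2$ and $n=ab$, and let $Z$ be defined by $(x^a,y^b)$. Choose positive integers $u,v$ such that none of the fractions
\begin{equation}\label{walls}
   p/r,\qquad 1\le p\le a,\quad 1\le r\le b,
\end{equation}
lies in the closed interval between $\theta$ and $v/u$. Replacing $\theta$ by $v/u$ then changes none of the inequalities which enter into \eqref{delta}.

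Grade $\BC[x,y]$ by $\deg x=u$ and $\deg y=v$. This defines actions of $\Gm$ on $U$ and on $X_m$, for which $\pi_m$ is equivariant and $Z$ is a fixed point. The monomials $x^iy^j$ with $(i,j)\in B$ have distinct degrees. Hence the fixed points in $\pi_m^{-1}(Z)$ are the points
\[
   z_\lambda:=(W_\lambda,Z),\qquad \lambda\subset B,\quad |\lambda|=m,
\]
where $\lambda$ is a Young diagram and the ideal of $W_\lambda$ is spanned by the monomials $x^iy^j$ with $(i,j)\notin\lambda$.

\begin{lemma}\label{weights}
The weights of $\Gm$ on $T_{z_\lambda}X_m$ are nonzero. The number of positive ones is $\delta_\theta(\lambda)+c$, where
\[
   c:=\#\{(i,j)\in B\mid i+j\theta>a\}+\#\{(i,j)\in B\mid i+j\theta>b\theta\}
\]
depends on neither $\lambda$ nor $m$.
\end{lemma}

\begin{proof}
The sequence \eqref{tangent} is equivariant, and a homogeneous homomorphism has weight equal to its degree. By the formula of Ellingsrud--Str\o mme \cite{ES}, cf.\ also \cite[Prop.~5.8]{N}, the weights on the quotient $\Hom(I_{W_\lambda},\CO_{W_\lambda})$ are
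\[
   \beta(s)v-(\alpha(s)+1)u
   \quad\text{and}\quad
   \alpha(s)u-(\beta(s)+1)v,
   \qquad s\in\lambda .
\]
The module $I_Z/I_Z^2$ is free on $x^a$ and $y^b$, and $I_{W_\lambda}/I_Z$ has as a basis the monomials in $B\smallsetminus\lambda$. So the weights on the first term of \eqref{tangent} are
\[
   (i-a)u+jv
   \quad\text{and}\quad
   iu+(j-b)v,
   \qquad (i,j)\in B\smallsetminus\lambda .
\]
None of these numbers is zero, since $v/u$ is not of the form \eqref{walls}.

The two weights attached to $s\in\lambda$ have sum $-u-v$, so at most one of them is positive. Both are negative exactly when $s$ is counted by $h_\theta(\lambda)$. Thus the first list has $|\lambda|-h_\theta(\lambda)$ positive members. The second list has
\[
   c-\#\{(i,j)\in\lambda\mid i+j\theta>a\}-\#\{(i,j)\in\lambda\mid i+j\theta>b\theta\}
\]
positive members. Adding the two counts gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partitions}]
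We use two standard facts about a smooth quasi-projective variety with a $\Gm$-action. It embeds equivariantly into the projective space of a representation \cite{Su}. Furthermore, if $z$ is a fixed point with nonzero tangent weights, then the set of $z'$ with $\lim_{t\to0}tz'=z$ is locally closed, and is an affine space whose dimension is the number of positive weights at $z$ \cite{BB}.

Let $X_\lambda^+\subset X_m$ be this cell for $z_\lambda$. Let $U^+\subset U$ be the cell for $Z$; this is the case $m=0$. By Lemma \ref{weights},
\[
   \dim X_\lambda^+=\delta_\theta(\lambda)+c .
\]
Since $\pi_m$ is proper, every point of $Y_m:=\pi_m^{-1}(U^+)$ has a limit as $t\to0$, and the limit is a fixed point over $Z$. Therefore $Y_m$ is the disjoint union of the cells $X_\lambda^+$ with $|\lambda|=m$.

These cells form a paving. Indeed, embed $X_m$ equivariantly into a projective space, and for a point $z$ let $w(z)$ be the smallest weight in which $z$ has a nonzero coordinate. The sets $\{w\ge r\}$ are closed, and $w$ is constant on each cell. On $\{w=r\}$ the limit map is a morphism, namely a linear projection. Hence the cells on which $w=r$ are open and closed in $Y_m\cap\{w=r\}$. The long exact sequences in compactly supported cohomology now show that $Y_m$ has no such cohomology in odd degrees, and that
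\[
   \dim H_c^{2(d+c)}(Y_m,\Ql)=p(m).
\]

By proper base change, $H^*_c(Y_m,\Ql)=H_c^*(U^+,K_m)$. So Theorem \ref{sheaf} makes
\[
   \bigoplus_{m=0}^{ab}H_c^{2(d+c)}(Y_m,\Ql)
\]
into a representation of $\sltwo$ in which the weight $2m-ab$ has multiplicity $p(m)$. The theorem follows.
\end{proof}

\begin{example}[$a=b=3$]
Let $1<\theta<3/2$, and write a diagram as the list of the lengths of its rows $j=0,1,2$. The twenty diagrams are distributed as follows.
\[
\begin{array}{c|cccccccccc}
m&0&1&2&3&4&5&6&7&8&9\\ \hline
\delta_\theta=0&\emptyset&1&2&21&31&32&321&331&332&333\\
\delta_\theta=1&&&11&3&22&311&33&322&&\\
\delta_\theta=2&&&&111&211&221&222&&&
\end{array}
\]
In this case each value of $\delta_\theta$ gives an irreducible representation, of dimension $10$, $6$ and $4$, respectively.
\end{example}

\section{Some counterexamples}\label{s:examples}

We end by showing that Theorem \ref{main} does not extend in three natural directions.

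\begin{example}[Planar schemes which are not lci]
Let $k$ be algebraically closed, and let $Z\subset S$ be any finite subscheme of length $n\geq1$. Then $Z^{[1]}=Z$ has $b_2=0$. The reduced scheme of $Z^{[n-1]}$ is the disjoint union of the projective spaces of the socles of the local rings of $Z$. So the equality $b_2(Z^{[1]})=b_2(Z^{[n-1]})$ forces $Z$ to be Gorenstein. In codimension two this implies that $Z$ is lci, by a theorem of Serre, cf.\ \cite[Cor.~21.20]{E}. Thus the conclusion of Theorem \ref{main} characterizes the lci schemes among the finite subschemes of $S$.
\end{example}

\begin{example}[A Gorenstein scheme which is not planar]
Let $V=\BC^4$, and let $\phi$ be a symmetric trilinear form on $V$ which defines a smooth cubic surface and is not a direct sum of two binary forms. Such $\phi$ exist, since the direct sums form a set of dimension at most $16$ in a space of dimension $20$. Consider the graded algebra
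\[
   A:=\BC\oplus V\oplus V^*\oplus\BC,
\]
with products $v\cdot w=\phi(v,w,-)$ and the natural pairing of $V$ with $V^*$. Then $Z:=\Spec A$ is Gorenstein of length $10$. The ideals of colength $3$ between $\fkm^2$ and $\fkm$ form a Grassmannian of dimension $4$. Hence $e:=\dim Z^{[3]}\ge4$.

Now let $J$ be an ideal of colength $5$. It contains the socle. Let $M\subset V$ be its image in $\fkm/\fkm^2$, and write $J\cap V^*=N^\perp$ with $N\subset V$. Then
\[
   \dim M=\dim N=:r
   \quad\text{and}\quad
   \phi(M,N,-)=0,
\]
and $J$ is determined by $M$, $N$ and a linear map $M\to V^*/N^\perp$. Smoothness of the cubic surface gives $M\cap N=0$, so $r\le2$. If $r=2$, then $\phi$ splits along $V=M\oplus N$, which we have excluded. For $r=1$, the pairs $(M,N)$ form a closed subset of $\BP^3\times\BP^3$ which misses the diagonal, and hence has dimension at most $2$. For $r=0$ there is a single ideal. It follows that $\dim Z^{[5]}\le3$, and so
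\[
   b_{2e}\bigl(Z^{[3]}\bigr)>0=b_{2e}\bigl(Z^{[5]}\bigr).
\]
\end{example}

\begin{example}[Rational points]
Let $f$ be an irreducible binary quadratic form over $k=\BF_q$, and let $Z\subset\BA^2$ be defined by $(f,x^3)$. Then $n=6$. All $q+1$ ideals of colength $2$ in $k[[x,y]]$ contain $(f,x^3)$. An ideal of colength $3$ other than $\fkm^2$ has quotient $k[t]/(t^3)$. In this quotient $f$ maps to $f(\xi,\eta)t^2$ for some nonzero $(\xi,\eta)\in k^2$, and this is not zero. Therefore
\[
   \#Z^{[2]}(k)=q+1>1=\#Z^{[3]}(k).
\]
This agrees with Theorem \ref{main}. Geometrically, $Z^{[3]}$ consists of two rational curves through the point $\fkm^2$, and Frobenius interchanges them. So $H^2(Z^{[3]})$ has the Frobenius eigenvalue $q$, which comes from $H^2(Z^{[2]})$, together with a primitive eigenvalue $-q$.
\end{example}

\end{document}
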